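\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hnabla}{\nabla_{\G}}
\newcommand{\Osc}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Almost minimizers in Carnot groups]{A short proof of Lipschitz regularity for almost minimizers of the one-phase Bernoulli functional in Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ferrari, Forcillo and Merlino showed that, in a Carnot group of step two, nonnegative almost minimizers of
$$J(u,\Omega)=\int_\Omega\Big(|\Hnabla u|^2+\chi_{\{u>0\}}\Big)\,dx$$
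are intrinsically Lipschitz, with a universal bound near their zeros. We give a short proof of this theorem, which works in every step.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

This note concerns the Lipschitz continuity of almost minimizers of the one-phase Bernoulli functional in Carnot groups.

In Euclidean space, minimizers of $\int(|\nabla u|^2+\chi_{\{u>0\}})\,dx$ are locally Lipschitz by the work of Alt and Caffarelli \cite{AC}. Almost minimizers, in the sense of Anzellotti \cite{Anz}, satisfy no equation, and their Lipschitz continuity is due to David and Toro \cite{DT}. De Silva and Savin \cite{DS} found a second proof, based on a dichotomy and an improvement of flatness. Recently De Philippis, Hirsch and Nahon \cite{DHN} gave a short argument for exact minimizers, which also covers systems and higher order energies.

Ferrari, Forcillo and Merlino \cite{FFM} carried the method of \cite{DS} over to Carnot groups of step two. Their result was extended to energies with $p$-growth in \cite{FM}.

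Our setting is a Carnot group $\G$ of any step, with homogeneous dimension $Q$ and Carnot-Carath\'eodory balls $B_r(x)$; the notation is recalled in Section \ref{sec:prelim}. For an open set $\Omega\subset\G$ and $u\in HW^{1,2}(\Omega)$, let
$$J(u,\Omega):=\int_\Omega\Big(|\Hnabla u|^2+\chi_{\{u>0\}}\Big)\,dx.$$
We normalize the Haar measure by $|B_1|=1$. This does not affect the next definition. With another normalization, $\|\Hnabla u\|_{L^2(B_1)}$ is to be divided by $|B_1|^{1/2}$ in the theorem below.

\begin{defin}\label{def:AM}
Given $\kappa\ge0$ and $\beta>0$, a nonnegative function $u\in HW^{1,2}(\Omega)$ is an almost minimizer of $J$ in $\Omega$, with constant $\kappa$ and exponent $\beta$, if
\begin{equation}\label{eq:AM}
J(u,B_r(x))\le(1+\kappa r^\beta)\,J(v,B_r(x))
\end{equation}
whenever $\overline{B_r(x)}\subset\Omega$ and $v-u\in HW^{1,2}_0(B_r(x))$.
\end{defin}

For groups of step two, the following is \cite[Theorem 1.2]{FFM}.

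\begin{thm}\label{thm:main}
There is $C>0$, depending only on $Q$, $\kappa$ and $\beta$, such that every almost minimizer $u$ of $J$ in $B_1$, with constant $\kappa$ and exponent $\beta$, satisfies
\begin{equation}\label{eq:main1}
\|\Hnabla u\|_{L^\infty(B_{1/2})}\le C\Big(1+\|\Hnabla u\|_{L^2(B_1)}\Big).
\end{equation}
If moreover the continuous representative of $u$ vanishes at $0$, then
\begin{equation}\label{eq:main2}
\|\Hnabla u\|_{L^\infty(B_{r_0})}\le C
\end{equation}
for some $r_0\in(0,1)$ depending only on $Q$, $\kappa$, $\beta$ and $\|\Hnabla u\|_{L^2(B_1)}$.
\end{thm}

The proof rests on one observation. On a given ball, let $a$ be the quadratic mean of $\Hnabla u$, let $E$ be its quadratic mean oscillation, and let $\mu$ be the density of $\{u=0\}$. Since $\Hnabla u$ vanishes a.e.\ on $\{u=0\}$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:idea}
\sqrt\mu\;a\le E.
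\end{equation}
When $u$ is compared with its harmonic replacement, the volume term in $J$ produces an error $\sqrt\mu$ in the decay estimate for $E$. By \eqref{eq:idea}, this error is absorbed by $E$ itself as soon as $a$ exceeds a fixed constant. Consequently, for suitable constants $M$ and $N$, the quantity $\max\{M,\,a+2NE\}$ is nonincreasing along a geometric sequence of shrinking balls, up to factors with a finite product. This proves \eqref{eq:main1}. For \eqref{eq:main2}, an integration along horizontal lines shows that $E$ controls $a$ at a zero of $u$.

Several ingredients come from earlier work, of which \cite{DHN} is the closest. For $\kappa=0$ and $\G=\R^n$, the decay estimate \eqref{eq:decay} below, and the bound on $E$ obtained by iterating it, are in \cite[Section 2]{DHN}. That paper also uses the vanishing of the gradient on the zero set, as was done for second derivatives in obstacle problems in \cite{ALS,FS} and, in Carnot groups, in \cite{MM}. Proving a gradient bound by linearizing only where the gradient is large goes back to Chipot and Evans \cite{CE}. The principle that a nonnegative function cannot be close to a steep affine function near one of its zeros is used in \cite{DS,FFM}.

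The simplification comes from using \eqref{eq:idea} on a single ball, together with the almost monotone quantity above. In \cite{DHN}, the decay estimate is followed by a BMO bound, a decay lemma for $\mu$, an induction showing that the mean of the gradient stays large, and an argument using the equation away from the free boundary. Here Proposition \ref{prop:mono} gives the gradient bound without these four steps, and it applies directly to almost minimizers. Compared with \cite{DS,FFM}, we need no improvement of flatness, no $C^{1,\gamma}$ estimate for $u$, no Sobolev inequality, no Campanato embedding and no reduction to small $\kappa$. Apart from basic measure theory and Sobolev calculus, we quote only H\"ormander's theorem and the Poincar\'e inequality, and apply them only to harmonic functions. This is why the step of $\G$ plays no role.

Section \ref{sec:prelim} collects standard facts, Section \ref{sec:mono} proves the almost monotonicity, and Section \ref{sec:lip} deduces Theorem \ref{thm:main}.

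\section{Notation and preliminary results}\label{sec:prelim}

\subsection{Carnot groups}
We refer to \cite{BLU} for background. A Carnot group $(\G,\circ)$ of step $s$ is a connected, simply connected Lie group whose Lie algebra splits as $V_1\oplus\dots\oplus V_s$, with $[V_1,V_i]=V_{i+1}$ and $V_s\ne\{0\}=V_{s+1}$. Its homogeneous dimension is $Q=\sum_i i\dim V_i$. We fix a basis $X_1,\dots,X_m$ of $V_1$, regarded as left-invariant vector fields, and use exponential coordinates. Then the identity is $0$, and $X_jx_i=\delta_{ij}$ for $i,j\le m$. The Haar measure is invariant under left and right translations and under inversion, and $X_j^*=-X_j$. We write $\Hnabla f=(X_1f,\dots,X_mf)\in\R^m$.

\subsection{Intrinsic distance and averages}
An absolutely continuous curve $\gamma$ is \emph{sub-unitary} if $\dot\gamma=\sum_jc_jX_j(\gamma)$ with $\sum_jc_j^2\le1$ a.e. The distance $d_c(x,y)$ is the infimum of the times needed to join $x$ to $y$ by such a curve. It is left-invariant and homogeneous under the group dilations, so its open balls satisfy $|B_r(x)|=r^Q$. In particular the measure is doubling, and the Lebesgue differentiation theorem holds for these balls \cite[Chapter 1]{Hei}. We write $B_r=B_r(0)$.

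For a scalar or vector function $f\in L^2(B)$ on a ball $B$, set
$$f_B:=\fint_Bf\,dx,\qquad \|f\|_B:=\Big(\fint_B|f|^2\,dx\Big)^{1/2},\qquad \Osc(f,B):=\|f-f_B\|_B.$$
Then $\Osc(\cdot,B)$ is a seminorm vanishing on constants, and
\begin{equation}\label{eq:pyth}
\|f\|_B^2=|f_B|^2+\Osc(f,B)^2.
\end{equation}
If $B'\subset B$ is a ball whose radius is $t$ times that of $B$, then $\|f\|_{B'}\le t^{-Q/2}\|f\|_B$.

\subsection{Horizontal Sobolev classes and harmonic functions}
The space $HW^{1,2}(\Omega)$ consists of the $f\in L^2(\Omega)$ with $\Hnabla f\in L^2(\Omega,\R^m)$, and $HW_0^{1,2}(\Omega)$ is the closure of $C_0^\infty(\Omega)$ in it. The mollifications $\int\varphi_\e(y)f(y^{-1}\circ x)\,dy$ commute with the $X_j$ and converge to $f$ locally in $HW^{1,2}$. This gives the chain rule and the following standard facts for $f\in HW^{1,2}(\Omega)$.
\begin{itemize}
\item[(a)] If $f\ge0$, then $\Hnabla f=0$ a.e.\ on $\{f=0\}$. Indeed, as $\e\to0$, the functions $\sqrt{f^2+\e^2}$ tend to $f$ and their gradients tend to $\chi_{\{f>0\}}\Hnabla f$, locally in $L^2$.
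\item[(b)] If $|\Hnabla f|\le L$ a.e.\ in $B_r\subset\Omega$, then $f$ has a continuous representative in $B_r$, and $|f(x)-f(0)|\le L\,d_c(0,x)$ there. To see this, integrate the mollifications along sub-unitary curves.
\end{itemize}

A function $h$ is \emph{harmonic} if $\sum_jX_j^2h=0$ in the sense of distributions. The \emph{harmonic replacement} of $f\in HW^{1,2}(B)$ in a ball $B$ is the minimizer $h$ of $\|\Hnabla h\|_B$ subject to $f-h\in HW_0^{1,2}(B)$. It is harmonic, and
\begin{equation}\label{eq:orth}
\|\Hnabla f\|_B^2=\|\Hnabla h\|_B^2+\|\Hnabla(f-h)\|_B^2,\qquad(\Hnabla h)_B=(\Hnabla f)_B.
\end{equation}
The second identity holds because $\int_BX_jw\,dx=0$ for $w\in HW_0^{1,2}(B)$.

We use two classical theorems: harmonic functions are smooth (H\"ormander \cite{H}), and $\|f-f_{B_1}\|_{B_1}\le C(\G)\|\Hnabla f\|_{B_1}$ for $f\in HW^{1,2}(B_1)$ (Jerison \cite{Jer}). They give the usual Campanato estimate.

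\begin{lem}\label{lem:harm}
There is $\theta\in(0,1/2]$, depending only on $Q$, such that every harmonic $h\in HW^{1,2}(B_r(x))$ satisfies
$$\Osc(\Hnabla h,B_{\theta r}(x))\le\tfrac14\,\Osc(\Hnabla h,B_r(x)).$$
\end{lem}

\begin{proof}
By translation and dilation, we may take $B_r(x)=B_1$. Subtracting a harmonic function of the form $c+\sum_{j\le m}q_jx_j$, we may also assume that $h$ and $\Hnabla h$ have mean zero on $B_1$.

The harmonic functions form a closed subspace of $L^2(B_1)$, and they are smooth. By the closed graph theorem, the map $h\mapsto\Hnabla^2h:=(X_iX_jh)_{i,j}$ is bounded from this subspace to the continuous functions on $\overline{B_{1/2}}$. Together with the Poincar\'e inequality, this gives
\begin{equation}\label{eq:hess}
\sup_{B_{1/2}}|\Hnabla^2h|\le C_0\|\Hnabla h\|_{B_1}.
\end{equation}
Integrating along sub-unitary curves from $0$, we find
$$|\Hnabla h-\Hnabla h(0)|\le C_0\theta\,\|\Hnabla h\|_{B_1}=C_0\theta\,\Osc(\Hnabla h,B_1)\quad\text{in }B_\theta,$$
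and we take $\theta=\min\{1/2,1/(4C_0)\}$. The next remark shows that $C_0$ can be chosen to depend only on $Q$.
\end{proof}

\begin{remark}
A reader who allows constants to depend on $\G$ may skip this remark, which is an elementary case of the lifting of \cite{RS}. Let $\F$ be the free Carnot group of step $s$ with $m$ generators, with balls $\widetilde B_r$. Let $\pi:\F\to\G$ be the homomorphism sending the generators to $X_1,\dots,X_m$. It intertwines the horizontal derivatives, and $\pi(\widetilde B_r)=B_r$ because sub-unitary curves project and lift.

Let $g\ge0$ be a Borel function vanishing outside $B_1$. Each $y\in B_1$ has a preimage $\tilde y\in\widetilde B_1$, and $\tilde y\circ\widetilde B_1\subset\widetilde B_2$. Hence
$$\int_{\widetilde B_1}g(\pi(z))\,dz\le\int_{\widetilde B_2}g(y^{-1}\circ\pi(z))\,dz.$$
Integrating over $y\in B_1$ gives $|B_1|\int_{\widetilde B_1}g(\pi(z))\,dz\le|\widetilde B_2|\int_{B_1}g\,dx$. Thus the mean of $g(\pi(\cdot))$ on $\widetilde B_1$ is at most $C(\F)$ times the mean of $g$ on $B_1$. Applying this to $h^2$ and $|\Hnabla h|^2$, we see that \eqref{eq:hess} for the harmonic function $h(\pi(\cdot))$ on $\F$ implies \eqref{eq:hess} for $h$, with a constant depending only on $\F$. Since $m,s\le Q$, only finitely many groups $\F$ occur for each $Q$.
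\end{remark}

\section{Almost monotonicity results}\label{sec:mono}

From now on, $u$ is as in Theorem \ref{thm:main}, $\theta$ is given by Lemma \ref{lem:harm}, and
$$N:=\theta^{-Q/2}\ge1,\qquad\omega(r):=\sqrt{\kappa r^\beta}.$$
Fix a center $x$. For $\overline{B_r(x)}\subset B_1$, define
\begin{gather*}
a(r):=\|\Hnabla u\|_{B_r(x)},\qquad E(r):=\Osc(\Hnabla u,B_r(x)),\\
\mu(r):=\frac{|\{u=0\}\cap B_r(x)|}{|B_r(x)|}.
\end{gather*}
Note that $E(r)\le a(r)$ and $a(\theta r)\le Na(r)$.

\begin{lem}\label{lem:onestep}
If $\overline{B_r(x)}\subset B_1$, then
\begin{align}
\sqrt{\mu(r)}\;a(r)&\le E(r),\label{eq:density}\\
a(\theta r)&\le a(r)+NE(r),\label{eq:size}\\
E(\theta r)&\le\tfrac14E(r)+N\sqrt{\mu(r)}+N\omega(r)\big(1+a(r)\big).\label{eq:decay}
\end{align}
\end{lem}

\begin{proof}
Write $B=B_r(x)$, $B'=B_{\theta r}(x)$ and $q=(\Hnabla u)_B$, and omit the argument $r$.

\medskip
\noindent\emph{Step 1: density and size.} By (a), $q$ is the mean of $\chi_{\{u>0\}}\Hnabla u$ on $B$. The Cauchy-Schwarz inequality gives $|q|^2\le(1-\mu)a^2$. By \eqref{eq:pyth}, $E^2=a^2-|q|^2\ge\mu a^2$, which is \eqref{eq:density}. For \eqref{eq:size}, we have
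$$a(\theta r)\le|q|+\|\Hnabla u-q\|_{B'}\le a+NE.$$

\medskip
\noindent\emph{Step 2: comparison with the harmonic replacement.} Let $h$ be the harmonic replacement of $u$ in $B$. By \eqref{eq:orth} and \eqref{eq:pyth}, $\|\Hnabla h\|_B\le a$ and $\Osc(\Hnabla h,B)\le E$. Taking $v=h$ in \eqref{eq:AM} and dividing by $|B|$, we get
$$a^2+1-\mu\le(1+\omega^2)\big(\|\Hnabla h\|_B^2+1\big).$$
Hence
$$\|\Hnabla(u-h)\|_B^2=a^2-\|\Hnabla h\|_B^2\le\mu+\omega^2(1+a^2).$$
Now Lemma \ref{lem:harm} yields
\begin{align*}
E(\theta r)&\le\Osc(\Hnabla h,B')+\|\Hnabla(u-h)\|_{B'}\\
&\le\tfrac14E+N\big(\sqrt\mu+\omega(1+a)\big).\qedhere
\end{align*}
\end{proof}

When $a$ is large, the decrease of $E$ pays for the possible increase of $a$. The next result makes this precise.

\begin{prop}\label{prop:mono}
Let $\Phi(r):=\max\{12N^3,\ a(r)+2NE(r)\}$. If $\overline{B_r(x)}\subset B_1$, then
$$\Phi(\theta r)\le\big(1+4N^2\omega(r)\big)\,\Phi(r).$$
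\end{prop}

\begin{proof}
Since $\Phi(r)\ge12N^3$, it suffices to bound $a(\theta r)+2NE(\theta r)$ by the right-hand side. If $a(r)\le4N$, then
$$a(\theta r)+2NE(\theta r)\le3Na(\theta r)\le3N^2a(r)\le12N^3\le\Phi(r).$$
If $a(r)>4N$, then $N\sqrt{\mu(r)}\le E(r)/4$ by \eqref{eq:density}, and \eqref{eq:decay} gives
$$E(\theta r)\le\tfrac12E(r)+2N\omega(r)a(r).$$
Multiplying by $2N$ and adding \eqref{eq:size}, we obtain
\begin{align*}
a(\theta r)+2NE(\theta r)&\le a(r)+2NE(r)+4N^2\omega(r)a(r)\\
&\le\big(1+4N^2\omega(r)\big)\Phi(r).\qedhere
\end{align*}
\end{proof}

\section{Lipschitz continuity and proof of Theorem \ref{thm:main}}\label{sec:lip}

The constants $K$, $K_1$ and $r_1$ below depend only on $Q$, $\kappa$ and $\beta$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first step proves \eqref{eq:main1}, and the other two prove \eqref{eq:main2}.

\medskip
\noindent\emph{Step 1: the gradient bound.} Let $0<R\le1$, and let $x\in B_{R/2}$ be a Lebesgue point of $\Hnabla u$. Since $\overline{B_{R/2}(x)}\subset B_R$, we can iterate Proposition \ref{prop:mono} with center $x$, starting from the radius $R/2$. As $\sum_{k\ge0}\omega(\theta^kR/2)\le\sqrt\kappa/(1-\theta^{\beta/2})$, we get
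$$|\Hnabla u(x)|\le\sup_{k\ge0}a(\theta^kR/2)\le\exp\Big(\frac{4N^2\sqrt\kappa}{1-\theta^{\beta/2}}\Big)\,\Phi(R/2).$$
Moreover, $\Phi(R/2)\le12N^3+3N\,2^{Q/2}\|\Hnabla u\|_{B_R}$. So there is $K\ge1$ such that
\begin{equation}\label{eq:lip}
\|\Hnabla u\|_{L^\infty(B_{R/2})}\le K\big(1+\|\Hnabla u\|_{B_R}\big)\qquad\text{for all }R\in(0,1].
\end{equation}
The case $R=1$ is \eqref{eq:main1}. By (b), we may now take $u$ continuous in $B_{1/2}$.

\medskip
\noindent\emph{Step 2: at a zero, the oscillation controls the size.} Assume that $u(0)=0$, and take $x=0$ as the center in the definition of $a$ and $E$. We claim that
\begin{equation}\label{eq:zero}
1+a(r)\le K_1\big(1+E(r)\big)\qquad\text{for all }r\in(0,1/2].
\end{equation}
Let $\tau:=1/(4K)$ and $D:=B_{\tau r}$. By \eqref{eq:lip} with $R=r$ and by (b),
$$u\le\frac r4\big(1+a(r)\big)\qquad\text{in }D.$$
We slide $D$ in the direction opposite to the mean gradient. Write $q:=(\Hnabla u)_{B_r}=|q|\nu$, with $\nu\in\R^m$ a unit vector, and set
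$$Y:=-\sum_{j=1}^m\nu_jX_j,\qquad D_t:=D\circ\exp(tY),\qquad0\le t\le r/2.$$
The integral curves $t\mapsto y\circ\exp(tY)$ of $Y$ are sub-unitary, so $D_t\subset B_{3r/4}$. Right translations preserve the measure, so $|D_t|=\tau^Q|B_r|$. Since $Yu\le-|q|+|\Hnabla u-q|$, the Cauchy-Schwarz inequality gives
$$\fint_{D_t}Yu\,dy\le-|q|+\tau^{-Q/2}E(r).$$
We now use $u\ge0$ and the fundamental theorem of calculus along the flow of $Y$, which holds for $u$ by mollification:
\begin{align*}
0\le\fint_{D_{r/2}}u\,dy&=\fint_Du\,dy+\int_0^{r/2}\fint_{D_t}Yu\,dy\,dt\\
&\le\frac r4\big(1+a(r)\big)+\frac r2\Big(-|q|+\tau^{-Q/2}E(r)\Big).
\end{align*}
Therefore
$$a(r)\le|q|+E(r)\le\tfrac12\big(1+a(r)\big)+\big(1+\tau^{-Q/2}\big)E(r),$$
which is \eqref{eq:zero} with $K_1:=2+2\tau^{-Q/2}$.

\medskip
\noindent\emph{Step 3: conclusion.} Choose $r_1\in(0,1/2]$ with $NK_1\omega(r_1)\le1/4$. Inserting \eqref{eq:zero} and $\mu\le1$ into \eqref{eq:decay}, we get
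$$E(\theta r)\le\tfrac12E(r)+2N\qquad\text{for all }r\in(0,r_1].$$
By iteration, for every $k\ge0$,
$$E(\theta^kr_1)\le2^{-k}E(r_1)+4N\le2^{-k}r_1^{-Q/2}\|\Hnabla u\|_{L^2(B_1)}+4N.$$
Let $k\ge0$ be the least integer with $2^k\ge r_1^{-Q/2}\|\Hnabla u\|_{L^2(B_1)}$, and put $R:=\theta^kr_1$. Then $E(R)\le1+4N$, so \eqref{eq:lip} and \eqref{eq:zero} give
$$\|\Hnabla u\|_{L^\infty(B_{R/2})}\le K\big(1+a(R)\big)\le KK_1(2+4N).$$
This is \eqref{eq:main2} with $r_0:=R/2$, a radius that depends only on $Q$, $\kappa$, $\beta$ and $\|\Hnabla u\|_{L^2(B_1)}$.
\end{proof}

\begin{thebibliography}{DHN26}

\bibitem[AC81]{AC} H.~W. Alt and L.~A. Caffarelli, \emph{Existence and regularity for a minimum problem with free boundary}, J. Reine Angew. Math. \textbf{325} (1981), 105--144.

\bibitem[ALS13]{ALS} J.~Andersson, E.~Lindgren and H.~Shahgholian, \emph{Optimal regularity for the no-sign obstacle problem}, Comm. Pure Appl. Math. \textbf{66} (2013), 245--262.

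\bibitem[Anz83]{Anz} G.~Anzellotti, \emph{On the $C^{1,\alpha}$-regularity of $\omega$-minima of quadratic functionals}, Boll. Un. Mat. Ital. C (6) \textbf{2} (1983), 195--212.

\bibitem[BLU07]{BLU} A.~Bonfiglioli, E.~Lanconelli and F.~Uguzzoni, \emph{Stratified Lie groups and potential theory for their sub-Laplacians}, Springer, Berlin, 2007.

\bibitem[CE86]{CE} M.~Chipot and L.~C. Evans, \emph{Linearisation at infinity and Lipschitz estimates for certain problems in the calculus of variations}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{102} (1986), 291--303.

\bibitem[DT15]{DT} G.~David and T.~Toro, \emph{Regularity of almost minimizers with free boundary}, Calc. Var. Partial Differential Equations \textbf{54} (2015), 455--524.

\bibitem[DHN26]{DHN} G.~De Philippis, J.~Hirsch and M.~Nahon, \emph{Optimal regularity for vectorial, higher order and non-minimizing Bernoulli problems}, arXiv:2609.12180 (2026).

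\bibitem[DS20]{DS} D.~De Silva and O.~Savin, \emph{Almost minimizers of the one-phase free boundary problem}, Comm. Partial Differential Equations \textbf{45} (2020), 913--930.

\bibitem[FFM23]{FFM} F.~Ferrari, N.~Forcillo and E.~M. Merlino, \emph{Regularity for almost minimizers of a one-phase Bernoulli-type functional in Carnot groups of step two}, arXiv:2311.02975 (2023).

\bibitem[FM24]{FM} F.~Ferrari and E.~M. Merlino, \emph{Lipschitz regularity for almost minimizers of a one-phase $p$-Bernoulli-type functional in Carnot groups of step two}, arXiv:2407.00084 (2024).

\bibitem[FS14]{FS} A.~Figalli and H.~Shahgholian, \emph{A general class of free boundary problems for fully nonlinear elliptic equations}, Arch. Ration. Mech. Anal. \textbf{213} (2014), 269--286.

\bibitem[Hei01]{Hei} J.~Heinonen, \emph{Lectures on analysis on metric spaces}, Springer, New York, 2001.

\bibitem[H\"or67]{H} L.~H\"ormander, \emph{Hypoelliptic second order differential equations}, Acta Math. \textbf{119} (1967), 147--171.

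\bibitem[Jer86]{Jer} D.~Jerison, \emph{The Poincar\'e inequality for vector fields satisfying H\"ormander's condition}, Duke Math. J. \textbf{53} (1986), 503--523.

\bibitem[MM19]{MM} V.~Magnani and A.~Minne, \emph{Optimal regularity of solutions to no-sign obstacle-type problems for the sub-Laplacian}, arXiv:1907.02372 (2019).

\bibitem[RS76]{RS} L.~P. Rothschild and E.~M. Stein, \emph{Hypoelliptic differential operators and nilpotent groups}, Acta Math. \textbf{137} (1976), 247--320.

\end{thebibliography}

\end{document}
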